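\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Ramsey equivalence problems for cliques with an added\\ connected graph, path or block}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2014, Fox, Grinshpun, Liebenau, Person and Szab\'o proved that every graph which is Ramsey equivalent to $K_k$ is a disjoint union $K_k+H$, and they asked how long $H$ can be if it is a path. The known lower bound was linear in $k$ and the known upper bound was exponential. We show that the answer is $\Theta(k^2)$. In fact, no connected graph on more than $(k-1)^2+1$ vertices can be added to $K_k$.

We also solve the problem exactly when $H$ is $2$-connected: in this case $K_k+H$ is Ramsey equivalent to $K_k$ if and only if $H$ has fewer than $k$ vertices. This answers a question of Clemens, Liebenau and Reding about the clique with one edge removed.
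\end{abstract}

\section{Introduction}

We write $G\to F$ if every coloring of the edges of $G$ with red and blue contains a monochromatic copy of $F$. The systematic study of the graphs $G$ with this property goes back to Folkman~\cite{Folkman} in 1970 and to Burr, Erd\H{o}s and Lov\'asz~\cite{BEL} in 1976. Szab\'o, Zumstein and Z\"urcher~\cite{SZZ} called two graphs $F$ and $F'$ \emph{Ramsey equivalent} if $G\to F$ and $G\to F'$ hold for exactly the same graphs $G$.

The basic problem is to decide which graphs are Ramsey equivalent to a clique. Let $+$ denote disjoint union. It was shown in~\cite{SZZ} that $K_k+K_{k-2}$ is equivalent to $K_k$. Bloom and Liebenau~\cite{BL} proved that for $k\ge4$ so is $K_k+K_{k-1}$. In the other direction, Fox, Grinshpun, Liebenau, Person and Szab\'o~\cite{FGLPS} proved that every graph equivalent to $K_k$ has the form $K_k+H$.

We say that $H$ is \emph{$k$-addable} if $K_k+H$ is Ramsey equivalent to $K_k$. In other words, $G\to K_k$ implies $G\to K_k+H$. Every subgraph of a $k$-addable graph is $k$-addable, so by~\cite{BL} every graph on at most $k-1$ vertices is $k$-addable for $k\ge4$. Unions of small cliques were studied in~\cite{SZZ,FGLPS}. Much less has been known about connected graphs, and Clemens, Liebenau and Reding~\cite{CLR} collected several open questions about them.

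Below we state three of these questions, together with the earlier bounds and our answers. The proofs are in Sections~\ref{sec:conn}--\ref{sec:block}, and Section~\ref{sec:general} describes what remains open.

\subsection*{Connected graphs}

Let $t(k)$ be the largest number of vertices of a connected $k$-addable graph. The first part of \cite[Question~5.5]{CLR} asks for the value of $t(k)$. If $r(k)$ denotes the Ramsey number of $K_k$, then $K_{r(k)}$ must contain $K_k+H$ for every $k$-addable $H$. Thus
\[k-1\le t(k)\le r(k)-k.\]
To our knowledge, the gap between linear and exponential growth had not been narrowed. We prove a quadratic upper bound.

\begin{theorem}\label{thm:conn}
For $k\ge4$, we have
\[t(k)\le (k-1)^2+1.\]
\end{theorem}

\subsection*{Paths}

Let $P_t$ be the path on $t$ vertices, and let $p(k)$ be the largest $t$ for which $P_t$ is $k$-addable. The problem of determining $p(k)$ is due to Fox \emph{et al.}~\cite{FGLPS}, and it is repeated as the second part of \cite[Question~5.5]{CLR}. The known bounds were the same as those for $t(k)$. Our main result determines the order of magnitude of both functions.

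\begin{theorem}\label{thm:path}
There is a constant $c>0$ such that $p(k)\ge ck^2$ for all $k\ge4$. Consequently,
\[p(k)=\Theta(k^2)\qquad\text{and}\qquad t(k)=\Theta(k^2).\]
\end{theorem}

\subsection*{Blocks}

Let $K_k^-$ be $K_k$ with one edge removed. The graph $K_{k-1}$ is $k$-addable and $K_k$ is not, and \cite[Problem~5.6]{CLR} asks whether $K_k^-$ is. The answer is no, and it remains no for much sparser graphs.

\begin{theorem}\label{thm:block}
Let $k\ge4$. A $2$-connected graph is $k$-addable if and only if it has at most $k-1$ vertices.
\end{theorem}

Thus one can add a path of quadratic length to $K_k$, but the longest cycle that can be added has length exactly $k-1$.

\section{Connected graphs}\label{sec:conn}

We need the following theorem of Ne\v{s}et\v{r}il and R\"odl. The case of two colors is due to Folkman~\cite{Folkman}.

\begin{theorem}[\cite{NR}]\label{thm:NR}
For all $k\ge3$ and $q\ge2$ there is a $K_k$-free graph $\Gamma$ such that every coloring of the edges of $\Gamma$ with $q$ colors contains a monochromatic $K_{k-1}$.
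\end{theorem}

The next proof ends with a greedy removal of monochromatic cliques. This is the standard way to obtain the quantity $(k-1)^2$ in extension problems for colorings; see~\cite{BEL} and \cite[Theorem~1]{DKMTWZ}.

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Let $m=(k-1)^2+1$. Take $\Gamma$ from Theorem~\ref{thm:NR} with $q=2^{\binom{2m}{2}}$, and order its vertices. Let $G$ be the graph on $V(\Gamma)\times[m]$ in which distinct vertices $(u,a)$ and $(w,b)$ are adjacent if $uw\in E(\Gamma)$ or $u=w$.

Color the edges of the first kind blue and those of the second kind red. There is no blue $K_k$, and every red component has $m$ vertices. Hence $G\not\to K_k+H$ for every connected $H$ with more than $m$ vertices. It remains to show that $G\to K_k$.

Suppose that $G$ has a coloring with no monochromatic $K_k$. To each edge $uw$ of $\Gamma$ with $u<w$ assign the coloring induced on $\{u,w\}\times[m]$, regarded as a coloring of the pairs of $\{1,2\}\times[m]$. By the choice of $\Gamma$, there is a clique $u_1<\dots<u_{k-1}$ all of whose edges are assigned the same coloring. So for $i<j$ the color of the edge between $(u_i,a)$ and $(u_j,b)$ depends only on the ordered pair $(a,b)$. Call it $\chi(a,b)$. For $a\in[m]$ let
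\[N^+(a)=\{b:\chi(a,b)=\chi(a,a)\},\qquad N^-(a)=\{b:\chi(b,a)=\chi(a,a)\}.\]
Both sets contain $a$.

\begin{claim}\label{cl:small}
For every $a\in[m]$, we have $|N^+(a)|\le k-1$ and $|N^-(a)|\le k-1$.
\end{claim}

\begin{proof}
Say $\chi(a,a)$ is blue. Then $(u_1,a),\dots,(u_{k-2},a)$ form a blue clique which is joined in blue to all of $\{u_{k-1}\}\times N^+(a)$. The latter set therefore contains no blue edge. It is a red clique, so it has at most $k-1$ vertices. For $N^-(a)$ use $(u_2,a),\dots,(u_{k-1},a)$ and $\{u_1\}\times N^-(a)$.
\end{proof}

Let $A$ be the set of those $a$ for which $\chi(a,a)$ is blue, and let $B=[m]\setminus A$. By symmetry we may assume that $|A|\ge|B|$. If $a\in A$ and $b\in B$, then $b\in N^+(a)\setminus\{a\}$ or $a\in N^-(b)\setminus\{b\}$, according to the color $\chi(a,b)$. Claim~\ref{cl:small} now gives $|A||B|\le(k-2)m$. If $|B|\ge k-1$, then
\[|A||B|\ge(k-1)(m-k+1)=(k-2)m+1,\]
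which is impossible. Hence $|B|\le k-2$ and $|A|>(k-2)(k-1)$.

By Claim~\ref{cl:small}, we can greedily choose $a_1,\dots,a_{k-2}\in A$ so that $a_j\notin N^+(a_i)$ whenever $i<j$. The set $Z=[m]\setminus\bigcup_i N^+(a_i)$ has at least $m-(k-2)(k-1)=k$ elements. The vertices $(u_1,a_1),\dots,(u_{k-2},a_{k-2})$ form a red clique which is joined in red to all of $\{u_{k-1}\}\times Z$. If the latter set contains a red edge, we obtain a red $K_k$. Otherwise it contains a blue $K_k$. Both cases contradict our assumption.
\end{proof}

\section{Paths}\label{sec:path}

As in~\cite{SZZ,BL}, we prove equivalence by recoloring: we turn a coloring with no monochromatic $K_k+P_t$ into one with no monochromatic $K_k$. The new coloring is built from a decomposition of the red graph and an auxiliary triple system.

We begin with the decomposition. Carrying a small prescribed set through an induction on separations is a standard device; compare~\cite{AKTSS}. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors.

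\begin{lemma}\label{lem:cells}
Let $\ell\ge2$, and let $R$ be a graph with no path on more than $\ell^2$ vertices. Then $V(R)$ can be partitioned into a set $Y$ and sets of size at most $\ell^2$, called cells, such that $R[Y]$ is $5\ell$-degenerate and the edges joining different cells form a $2\ell$-degenerate graph.
\end{lemma}

\begin{proof}
We prove a stronger statement by induction on $|V(R)|$. Let $S\subseteq V(R)$ with $|S|\le2\ell$. Then we can partition $V(R)\setminus S$ into a set $Y$ and cells of size at most $\ell^2$, and order $V(R)$ with $S$ first, so that
\begin{itemize}
\item[(a)] each vertex of $Y$ has at most $5\ell$ earlier neighbors in $S\cup Y$;
\item[(b)] each vertex of a cell has at most $2\ell$ earlier neighbors in $S$ and the other cells together.
\end{itemize}
The lemma is the case $S=\emptyset$.

Call $(A,B)$ a \emph{separation} if $A\cup B=V(R)$ and no edge joins $A\setminus B$ to $B\setminus A$. First suppose that there is a separation with $|A\cap B|<\ell$ for which both $A\setminus(B\cup S)$ and $B\setminus(A\cup S)$ are nonempty. By symmetry, assume that $|S\cap(A\setminus B)|\le\ell$. Then $S'=(A\cap B)\cup(A\cap S)$ has at most $2\ell$ elements. Apply induction to $R[B\cup S]$ with the set $S$, and to $R[A]$ with the set $S'$. Since $V(R)\setminus S$ is the disjoint union of $B\setminus S$ and $A\setminus S'$, we can unite the two sets $Y$ and keep all the cells. List $S$, then $B\setminus S$, then $A\setminus S'$, using the orders given by induction. A vertex of $B\setminus S$ gains no earlier neighbor. A vertex of $A\setminus S'$ has all its neighbors in $A$, and those in $S'$ have already been counted. So (a) and (b) hold.

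Now suppose that there is no such separation. Let $P$ be a longest path in $R$. We show that $R-V(P)$ has no cycle of length at least $3\ell$. Assume that $Z$ is such a cycle. Then $P$ and $Z$ both have at least $3\ell$ vertices, so a set of fewer than $\ell$ vertices separating them would give a separation of the excluded kind. By Menger's theorem there are $\ell$ disjoint paths from $P$ to $Z$, each meeting $P\cup Z$ only in its ends. Two of them start at distance at most $(\ell^2-1)/(\ell-1)=\ell+1$ along $P$. Replace the segment of $P$ between these two starting points by the two paths and the longer arc of $Z$ between their other ends. The new segment has at least $3\ell/2+2$ edges, which contradicts the choice of $P$.

A graph of minimum degree $d\ge2$ has a cycle of length at least $d+1$, so $R-V(P)$ is $3\ell$-degenerate. We take $V(P)\setminus S$ as the only cell, and let $Y=V(R)\setminus(V(P)\cup S)$, listed in a degeneracy order. As $|S|\le2\ell$, conditions (a) and (b) hold.
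\end{proof}

Given a family $\mathcal A$ of triples, we call two of its members \emph{close} if some member of $\mathcal A$ intersects both. In particular, intersecting triples are close. We need a family of quadratic size in which every pairwise close subfamily is sparse.

\begin{lemma}\label{lem:triples}
There is a constant $0<\varepsilon<1$ such that for every sufficiently large $N$ divisible by $3$, there is a family $\mathcal A$ of at least $\varepsilon N^2$ triples on $N$ points with the following properties.
\begin{itemize}
\item[(i)] Each member of $\mathcal A$ intersects at most $N$ members, including itself.
\item[(ii)] If the members of $\mathcal S\subseteq\mathcal A$ are pairwise close and cover $v$ points, then $|\mathcal S|\le500v$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\delta>0$ such that $(256e\delta)^{1/256}\le e^{-5}$. Split the points into three parts of size $n=N/3$. Let $\Lambda$ be the random graph in which points from different parts are joined independently with probability $\delta$. Then select each triangle of $\Lambda$ independently with probability $1/N$. For sets $U$ and $W$ of points, let $e(U,W)$ be the number of adjacent ordered pairs in $U\times W$.

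\begin{claim}\label{cl:random}
With probability $1-o(1)$ the following hold.
\begin{itemize}
\item[(P1)] If $1\le|U|\le|W|$ and $e(U,W)\ge|U||W|/128$, then $|W|\le Ne^{-|U|}$.
\item[(P2)] If $|W|=v\ge1$ and $J\subseteq W$ has at most $\sqrt{N/v}$ points, then at most $6v$ selected triangles lie in $W$ and meet $J$.
\end{itemize}
\end{claim}

\begin{proof}
We use the Chernoff bound in the following form: a binomial variable with mean at most $\lambda$ is at least $a\ge\lambda$ with probability at most $(e\lambda/a)^a$.

For (P1), fix sizes $1\le b\le w\le N$ with $w>Ne^{-b}$. The number of pairs $(U,W)$ of these sizes is at most
\[(eN/b)^b(eN/w)^w\le(eN/w)^{2w}\le e^{4bw}.\]
If $e(U,W)\ge bw/128$, then at least $bw/256$ of at most $bw$ possible edges are present. This has probability at most $(256e\delta)^{bw/256}\le e^{-5bw}$. Our conditions imply $we^w>N$, so (P1) fails with probability at most $\sum_{w:\,we^w>N}we^{-w}=o(1)$.

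For (P2), condition on $\Lambda$ and fix $v$. There are at most $(2eN/v)^v$ pairs $(W,J)$. For each of them, the expected number of selected triangles in question is at most $|J|v^2/N\le v\sqrt{v/N}$. So (P2) fails with probability at most
\[\sum_{v=1}^N\left(\frac{2eN}{v}\right)^v\left(\frac e6\sqrt{\frac vN}\right)^{6v}\le\sum_{v=1}^N20^{-v}\left(\frac vN\right)^{2v}=o(1).\qedhere\]
\end{proof}

Let $\mathcal A$ be a largest family of selected triangles no two of which share two points. Every point lies in at most $n$ members of $\mathcal A$. This gives (i), and also $|\mathcal A|\le n^2$. The expected number of selected triangles is $\delta^3n^2/3$, and the expected number of pairs of them sharing two points is at most $\delta^5n^2/6$. Hence $\mathbb E|\mathcal A|\ge\delta^3n^2/6$. Since $|\mathcal A|\le n^2$, we have $|\mathcal A|\ge\delta^3n^2/12$ with probability at least $\delta^3/12$. For large $N$ we may therefore fix an outcome in which this inequality, (P1) and (P2) all hold. Put $\varepsilon=\delta^3/108$.

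To prove (ii), let $\mathcal S$ be a nonempty pairwise close subfamily covering $v$ points. Choose a point of maximum degree in $\mathcal S$ and remove the triples containing it. We call them a \emph{star}, and the chosen point its \emph{center}. Repeat this with the remaining triples until none is left. Let $s_1\ge s_2\ge\cdots$ be the sizes of the stars.

\begin{claim}\label{cl:decay}
For every $j$, we have $s_j\le300N/j^3$.
\end{claim}

\begin{proof}
Choose $i$ maximizing $i^3s_i$, and write $s=s_i$ and $h=\lceil i/2\rceil$. Then $s_h\le8s$, so the union of the stars numbered $h,\dots,i$ has maximum degree at most $8s$. Some part $X$ of $\Lambda$ contains the centers of $b\ge i/6$ of these stars. Take exactly $s$ triples from each of these $b$ stars, and call the resulting family $\mathcal S'$.

Let $x_p$ be the degree of the point $p$ in $\mathcal S'$. Let $y_p=x_p$ if $p\notin X$, and $y_p=0$ if $p\in X$. A point outside $X$ lies in at most one triple with each center. Therefore
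\[\sum_px_p=3bs,\qquad x_p\le8s,\qquad\sum_py_p=2bs,\qquad y_p\le8\min(b,s).\]
Any $T,T'\in\mathcal S'$, equal or not, are close. As the members of $\mathcal A$ are triangles of $\Lambda$, there is an edge $pq$ of $\Lambda$ with $p\in T$ and $q\in T'$. At least one of $p$ and $q$ lies outside $X$. Summing over ordered adjacent pairs $(p,q)$, we obtain
\[\sum_{p\sim q}x_py_q\ge\frac{(bs)^2}{2}.\]

Put $w=\max(b,s)$, and note that $w\le n$. The vectors $x'=x/(8s)$ and $y'=y/(8\min(b,s))$ have entries in $[0,1]$, their sums are at most $b$ and $w$ respectively, and $\sum_{p\sim q}x'_py'_q\ge bw/128$. Under these constraints, a bilinear form with nonnegative coefficients attains its maximum at the indicator vectors of a $b$-set $U$ and a $w$-set $W$. For these sets $e(U,W)\ge bw/128$, so (P1) gives $s\le w\le Ne^{-b}\le Ne^{-i/6}$. Thus for every $j$,
\[j^3s_j\le i^3s\le Ni^3e^{-i/6}\le18^3e^{-3}N<300N.\qedhere\]
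\end{proof}

By (P2), the stars with index at most $\sqrt{N/v}$ contain at most $6v$ triples in total. For real $a\ge1$ we have $\sum_{j>a}j^{-3}\le\frac32a^{-2}$. So by Claim~\ref{cl:decay}, the other stars contain at most $300N\cdot\frac32\cdot\frac vN=450v$ triples. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Since $p(k)\ge k-1$, we may assume that $k$ is large. Let $N$ be the largest multiple of $3$ not exceeding $k/1000$, and take $\mathcal A$ from Lemma~\ref{lem:triples}. Let $\ell=\lfloor\varepsilon N/3\rfloor$ and $t=\ell^2$. Then $t=\Theta(k^2)$, and we show that $P_t$ is $k$-addable.

Let $G$ be a graph with a coloring that contains no monochromatic $K_k+P_t$. We must show that $G\not\to K_k$. We may assume that this coloring contains a monochromatic $K_k$, say a red one with vertex set $Q$. Then the red graph $R$ on $V(G)\setminus Q$ contains no $P_t$.

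First suppose that there is also a blue $K_k$, with vertex set $Q'$. Outside $Q\cup Q'$ neither color contains $P_t$. A graph with no $P_t$ is $(t-1)$-degenerate, so $G$ has a proper vertex coloring with $t^2+2k$ colors. For large $k$ this number is less than $2^{k/2}$, and $r(k)>2^{k/2}$ by a theorem of Erd\H{o}s~\cite{Erdos}. Color the pairs of color classes red and blue with no monochromatic $K_k$, and give each edge of $G$ the color of its pair of classes. This shows that $G\not\to K_k$.

From now on assume that there is no blue $K_k$. Apply Lemma~\ref{lem:cells} to $R$, and let $C$ be the union of the cells, so that $V(G)=Q\cup Y\cup C$. We give each vertex of $C$ a \emph{label} from $\mathcal A$ so that
\begin{itemize}
\item vertices in the same cell have distinct labels;
\item vertices in different cells which are adjacent in $R$ have disjoint labels.
\end{itemize}
This can be done greedily along a degeneracy order of the edges of $R$ between cells. Indeed, by Lemma~\ref{lem:triples}(i), the number of forbidden labels at each step is less than
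\[\ell^2+2\ell N\le3\ell N\le\varepsilon N^2.\]

We now define a new coloring of $G$. All edges between two of the sets $Q$, $Y$ and $C$ become red. Inside these sets we color as follows.

\smallskip
\emph{The set $Q$.} Split $Q$ into two nonempty parts. Color the edges within the parts blue and the edges between them red. There is no blue $K_k$, and red cliques have at most $2$ vertices.

\smallskip
\emph{The set $Y$.} Partition $Y$ into $5\ell+1$ independent sets of $R$. Color the edges within these sets blue and the edges between them red. Every blue edge was blue originally, so there is no blue $K_k$. Red cliques have at most $5\ell+1$ vertices.

\smallskip
\emph{The set $C$.} An edge between different cells becomes blue if the labels of its ends intersect, and red otherwise. An edge within a cell becomes red if the labels of its ends are close, and blue otherwise.

Consider a blue clique in $C$. If its vertices lie in distinct cells, then all of its edges were blue originally by the choice of labels, so it has fewer than $k$ vertices. Otherwise it contains two vertices $x$ and $y$ from the same cell, and their labels are not close. It cannot contain a vertex from another cell, because the label of that vertex would intersect the labels of both $x$ and $y$. So the clique lies in one cell. Its labels are then pairwise disjoint, and it has at most $N/3<k$ vertices.

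Next consider a red clique in $C$. Its labels within any one cell are distinct and pairwise close. Its labels from different cells are disjoint. Applying Lemma~\ref{lem:triples}(ii) in each cell and summing, we see that it has at most $500N$ vertices.

\smallskip
In the new coloring every blue clique lies within $Q$, $Y$ or $C$, so there is no blue $K_k$. Every red clique has at most
\[2+(5\ell+1)+500N\le505N+3<k\]
vertices. Hence $G\not\to K_k$, and so $p(k)\ge t$. Since $p(k)\le t(k)$, the second assertion follows from Theorem~\ref{thm:conn}.
\end{proof}

\section{Blocks}\label{sec:block}

A hypergraph has \emph{girth greater than $g$} if its vertex--edge incidence graph has no cycle of length at most $2g$. We use the following theorem of Erd\H{o}s and Hajnal.

\begin{theorem}[\cite{EH}]\label{thm:EH}
For all $s,g,q\ge2$ there is an $s$-uniform hypergraph of girth greater than $g$ such that every coloring of its vertices with $q$ colors has a monochromatic hyperedge.
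\end{theorem}

Folkman graphs, hypergraphs of large girth and the passage to monochromatically joined sets are also used, in a different construction, by Fox \emph{et al.}~\cite{FGLPS}.

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Graphs on at most $k-1$ vertices are $k$-addable by~\cite{BL}. Let $H$ be a $2$-connected graph on $g\ge k$ vertices. We construct a graph $G$ with $G\to K_k$ and $G\not\to K_k+H$.

Take $\Gamma$ from Theorem~\ref{thm:NR} with $q=4$, and let its vertex set be $[L]$. For $u=1,\dots,L$ in turn, use Theorem~\ref{thm:EH} to choose a $(k-1)$-uniform hypergraph $\mathcal H_u$ of girth greater than $g$ on a new vertex set $X_u$, with the number of colors equal to
\[q_u=2^{1+|X_1|+\dots+|X_{u-1}|+L(k-1)}.\]
The graph $G$ consists of the sets $X_u$ and one more vertex $z$. We join $z$ to every other vertex. We join $X_u$ completely to $X_w$ when $uw\in E(\Gamma)$. Finally, we join two vertices of $X_u$ when they lie in a common hyperedge of $\mathcal H_u$.

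\begin{claim}\label{cl:not}
$G\not\to K_k+H$.
\end{claim}

\begin{proof}
Color the edges between different sets $X_u$ blue and all other edges red. Since $\Gamma$ is $K_k$-free, there is no blue $K_k$.

By the girth condition, each edge of $G[X_u]$ lies in a unique hyperedge. Consider a cycle of length at most $g$ in $G[X_u]$. Suppose that its two edges at some vertex $x$ lie in different hyperedges. The rest of the cycle connects these hyperedges in the incidence graph without using $x$, which gives an incidence cycle of length at most $2g$. This is impossible, so the whole cycle lies in one hyperedge.

Any two edges of a $2$-connected graph lie on a common cycle. It follows that every $2$-connected subgraph of $G[X_u]$ with at most $g$ vertices lies in one hyperedge, and so has at most $k-1$ vertices. Thus every red $K_k$ and every red copy of $H$ contains $z$, and there is no red $K_k+H$.
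\end{proof}

\begin{claim}\label{cl:arrow}
$G\to K_k$.
\end{claim}

\begin{proof}
Consider any red-blue coloring of $G$. We choose hyperedges $I_u$ of $\mathcal H_u$ in the order $u=L,L-1,\dots,1$. At step $u$, classify the vertices of $X_u$ by the colors of their edges to
\[\{z\}\cup X_1\cup\dots\cup X_{u-1}\cup I_{u+1}\cup\dots\cup I_L.\]
All vertices of $X_u$ have the same neighbors in this set, so there are at most $q_u$ classes. Let $I_u$ be a hyperedge contained in one class.

All edges from $z$ to $I_u$ have the same color $f(u)$. Let $uw\in E(\Gamma)$ with $u<w$. By the choice of $I_w$, each vertex of $I_u$ sends only one color to $I_w$. By the choice of $I_u$, this color is the same for all vertices of $I_u$. Call it $\chi(uw)$.

Color each edge $uw$ of $\Gamma$ by $\chi(uw)$ together with the information whether $f(u)=f(w)$. This uses four colors, so there is a monochromatic clique $K$ on $k-1$ vertices. As $k-1\ge3$, two vertices of $K$ have the same value of $f$, and hence $f$ is constant on $K$. By symmetry, assume that $\chi$ is blue on $K$.

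Fix $u\in K$. If $I_u$ contains a blue edge, then this edge and one vertex from each $I_w$ with $w\in K\setminus\{u\}$ form a blue $K_k$. Otherwise $I_u$ is a red $K_{k-1}$, while one vertex from each $I_w$ with $w\in K$ gives a blue $K_{k-1}$. The vertex $z$ is joined to both of these cliques in a single color, so it extends one of them to a monochromatic $K_k$.
\end{proof}

By Claims~\ref{cl:not} and~\ref{cl:arrow}, the graph $H$ is not $k$-addable.
\end{proof}

\section{General addable graphs}\label{sec:general}

Addability passes to subgraphs, so Theorems~\ref{thm:conn} and~\ref{thm:block} restrict every graph that is Ramsey equivalent to $K_k$ for $k\ge4$. Such a graph has the form $K_k+H$, where every block of $H$ has at most $k-1$ vertices and every component of $H$ has at most $(k-1)^2+1$ vertices. The first bound is sharp, and the second is sharp up to a constant factor.

We have not determined the leading constants of $p(k)$ and $t(k)$, and the constant $c$ given by our proof is very small. Our lower bound also relies on the structure of graphs without long paths, so it leaves the following question open.

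\begin{problem}
Is there a constant $c>0$ such that every tree on at most $ck^2$ vertices is $k$-addable?
\end{problem}

\end{document}
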